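\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{A short proof of the time correlation asymptotics\\ for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"artner and Schnitzler expressed the time correlations of the parabolic Anderson model, for potentials with tails heavier than double exponential, through the principal eigenvalues in a fixed box. We give a short and self-contained proof of their theorem. It rests on a deterministic bound for the solution which holds at all times, and it needs no time-dependent box, no spectral gap and no expansion in eigenfunctions. The proof also shows that the growth condition relating the different times can be dropped.
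\end{abstract}

\section{Introduction}

\subsection{The parabolic Anderson model}

Let $\xi=\{\xi(x),x\in\Z^d\}$ be an i.i.d.\ real-valued random potential and let $\kappa>0$. The parabolic Anderson model (PAM) with homogeneous initial condition is the Cauchy problem
\[
\begin{cases}
\frac{\partial}{\partial t}u(t,x)=\kappa\Delta u(t,x)+\xi(x)u(t,x),\qquad&(t,x)\in(0,\infty)\times\Z^d,\\
u(0,x)=1,&x\in\Z^d.
\end{cases}
\]
Here $\Delta g(x):=\sum_{y\colon|y-x|=1}[g(y)-g(x)]$, and $|\cdot|$ is the $\ell^1$-norm. As usual (see \cite{GM90}), $u$ is the solution given by the Feynman-Kac formula
\begin{equation}\label{FK}
u(t,x)=\E_x\exp\bigg\{\int_0^t\xi(X_r)\dd r\bigg\},
\end{equation}
where, under $\P_x$, the random walk $X$ starts in $x$ and has generator $\kappa\Delta$. Its total jump rate is $2d\kappa$.

For large $t$ the moments of $u(t,0)$ are carried by rare high peaks of the potential. Their logarithmic asymptotics go back to \cite{GM90,GM98}, and spatial correlations were determined in \cite{GdH99}. We refer to \cite{K16} for a survey. Correlations in time were treated by G\"artner and Schnitzler \cite{GS11}, who used them to study exact moment asymptotics, intermittency and ageing. The subject of this paper is their main theorem, \cite[Theorem 1]{GS11}.

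\subsection{Main result}

We write $\bP$ and $\langle\cdot\rangle$ for probability and expectation with respect to $\xi$, and put $\bar F(h):=\bP(\xi(0)>h)$ and $H(t):=\log\langle\e^{t\xi(0)}\rangle$. The potential is always unbounded from above, that is, $\bar F>0$. The hypothesis of \cite{GS11} is the following.

\medskip
\underline{Assumption (F)}:
\begin{enumerate}
\item $\bP\big(\frac12(\xi(x)+\xi(y))>h-a\big)=o\big(\bar F(h)\big)$ as $h\to\infty$, for $x\neq y$ and every $a>0$.
\item $H(t)<\infty$ for every $t\geq0$.
\end{enumerate}
If two values exceed $h-a$, then so does their mean. Hence (F) implies the next assumption, which is all that we use. It appears in a remark in \cite{GS11} on integer moments.

\medskip
\underline{Assumption (F+)}:
\begin{enumerate}
\item $\bar F(h-a)^2=o\big(\bar F(h)\big)$ as $h\to\infty$, for every $a>0$.
\item $H(t)<\infty$ for every $t\geq0$.
\end{enumerate}

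For $R\geq1$ let $Q_R:=[-\lceil R\rceil,\lceil R\rceil]^d\cap\Z^d$ and $\widehat\xi_R:=\max_{x\in Q_R\setminus\{0\}}\xi(x)$. Let $\Delta_R^*$ be the Laplacian in $Q_R$ with free ($*={\rm f}$) or zero ($*=0$) boundary condition. For a potential $V$, the largest eigenvalue of $\kappa\Delta_R^*+V$ is given by the Rayleigh-Ritz formula
\begin{equation}\label{RR}
\lambda_1^{R,*}(V)=\max_g\bigg[\sum_{x}V(x)g(x)^2-\kappa\sum_{\{x,y\}}\big(g(x)-g(y)\big)^2\bigg].
\end{equation}
Here $g$ runs over the $\ell^2$-normalised functions that vanish outside $Q_R$. The last sum is over the nearest-neighbour edges inside $Q_R$ if $*={\rm f}$, and over all edges of $\Z^d$ if $*=0$.

Let $\mathcal F$ be the set of $C^1$ functions $f\colon(0,\infty)\to(0,\infty)$ with $f'>0$ which vary regularly with positive index. This means that for some $\beta>0$ we have $f(\rho z)/f(z)\to\rho^\beta$ as $z\to\infty$, for every $\rho>0$.

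\begin{theorem}[Time correlations]\label{main}
Suppose that Assumption (F) holds, or merely Assumption (F+). Let $f_1,\dots,f_p\in\mathcal F$, and let $t_1,\dots,t_p$ be nonnegative functions with $\max_it_i(t)\to\infty$ as $t\to\infty$. Fix $R\geq1$, $c>0$ and $0<\underline C<1<\overline C<\infty$, and put
\[
I^*(t):=\int_c^\infty\bigg[\frac{\rm d}{{\rm d}h}\prod_{i=1}^pf_i\big(\e^{t_i(t)h}\big)\bigg]\,
\bP\Big(\lambda_1^{R,*}(\xi)>h\,\Big|\,\widehat\xi_R\leq h-c\Big)\dd h,\qquad *\in\{0,{\rm f}\}.
\]
Then, for all sufficiently large $t$,
\[
\underline C\,I^0(t)\ \leq\ \bigg\langle\prod_{i=1}^pf_i\big(u(t_i(t),0)\big)\bigg\rangle\ \leq\ \overline C\,I^{\rm f}(t).
\]
\end{theorem}

\noindent
In \cite{GS11} it is assumed that $\operatorname{essinf}\xi(0)=0$, and then the conditioning event has positive probability for all $h>c$. In general we set the conditional probability equal to one whenever that event is null.

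Theorem~\ref{main} contains \cite[Theorem 1]{GS11}. There the conclusion is stated for large $c$, the slowly varying parts of the $f_i$ are restricted, all $t_i$ increase smoothly to infinity, and it is required that
\[
\max_j\e^{at_j(t)}=o\Big(\min_i\big\langle f_i\big(\e^{t_i(t)\xi(0)}\big)\big\rangle\Big),\qquad t\to\infty,\quad\text{for all }a\geq0.
\]
None of these conditions is needed below. In both versions the threshold for $t$ has to depend on $c$, since under the normalisation of \cite{GS11} the integral $I^{\rm f}(t)$ vanishes as $c\to\infty$ with $t$ fixed.

The argument in \cite{GS11}, which is the only earlier proof known to us, first confines the walk to a box of radius $\widehat t\log^2\widehat t$, where $\widehat t=\max_it_i$. It then discards the potentials whose two highest values in this box are close, expands the solution in eigenfunctions, estimates the principal eigenfunction and the remainder, and finally removes a conditioning on the position of the maximum. For Weibull potentials, the first moment was also studied in \cite{BMR17} by rank-one perturbation theory. We replace these reductions by one inequality, Proposition~\ref{upper}. It comes from sorting the \emph{paths} in \eqref{FK} by the two highest sites they visit. Its constants do not depend on time, so that several different times cause no extra work.

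Several ingredients are known. The picture of a single dominant peak and the comparison with free boundary conditions are those of \cite{GS11}. The count of jumps in \eqref{hit} is the computation of \cite[Lemma 10]{GS11}. Splitting paths at high peaks, with a geometric cost for steps through low potential, is familiar from the almost sure theory, see \cite{HMS08,MP16,BKS18}. The use of the hitting time of a peak together with time reversal is in the spirit of \cite{GKM07}. Lemma~\ref{regular} is a form of Potter's bounds \cite[Theorem 1.5.6]{BGT87}. We prove everything that we take from these sources.

\subsection{Overview}

In Section~\ref{sec-pointwise} we bound $u$ from below and from above for an arbitrary fixed potential. In Section~\ref{sec-time} we average these bounds and obtain Theorem~\ref{main}.

\section{Pointwise bounds for the solution}\label{sec-pointwise}

In this section $\xi\colon\Z^d\to\R$ is deterministic and $R\geq1$ is fixed. Two standard facts will be used. First, by \eqref{RR}, the eigenvalue $\lambda_1^{R,*}(V)$ is non-decreasing in $V$, and
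\begin{equation}\label{trivial}
V(0)-2d\kappa\leq\lambda_1^{R,*}(V)\leq\max_{Q_R}V.
\end{equation}
Second, in every box $Q_L$ we have the Feynman-Kac formula
\begin{equation}\label{FKbox}
\big(\e^{s(\kappa\Delta_L^0+V)}g\big)(x)=\E_x\Big[\e^{\int_0^sV(X_r)\dd r}g(X_s);\ X_r\in Q_L\text{ for all }r\leq s\Big].
\end{equation}

The lower bound comes from the maximum principle.

\begin{lemma}\label{lower}
If $\lambda:=\lambda_1^{R,0}(\xi)>\widehat\xi_R$, then $u(s,0)\geq\e^{s\lambda}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Let $v$ be an eigenfunction of $\kappa\Delta_R^0+\xi$ for $\lambda$, scaled so that $\max v=1$. If $v(x)=1$, then $\Delta_R^0v(x)\leq0$, so $\lambda=\kappa\Delta_R^0v(x)+\xi(x)\leq\xi(x)$, and hence $x=0$. Since $v\leq1$, \eqref{FKbox} and \eqref{FK} give $\e^{s\lambda}=\big(\e^{s(\kappa\Delta_R^0+\xi)}v\big)(0)\leq u(s,0)$.
\end{proof}

For the upper bound we first consider a potential on $\Z^d$ with one dominant peak. Let $\tau:=\inf\{r\geq0\colon X_r=0\}$. For $\delta\in(0,1)$ put
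\[
K:=2d\kappa/\delta,\qquad S:=\sum_{y\in\Z^d}\delta^{|y|}.
\]

\begin{lemma}\label{peak}
Let $V\colon\Z^d\to\R$ satisfy $V(y)\leq V(0)-K$ for all $y\neq0$, and let $\lambda:=\lambda_1^{R,{\rm f}}(V)$. Then
\[
\E_z\Big[\e^{\int_0^sV(X_r)\dd r};\ \tau\leq s\Big]\leq S\,\delta^{|z|}\,\e^{s\lambda},\qquad z\in\Z^d,\ s\geq0.
\]
\end{lemma}

\begin{proof}
Let $W_s:=\exp\{\int_0^s(V(X_r)-\lambda)\dd r\}$ and $p_s(y,z):=\E_y[W_s;X_s=z]$. By \eqref{trivial}, we have $V-\lambda\leq-(K-2d\kappa)<0$ away from the origin. A walk started in $z$ completes at least $|z|$ independent exponential holding times of rate $2d\kappa$ by time $\tau$. Therefore,
\begin{equation}\label{hit}
\E_z[W_\tau;\tau<\infty]\leq\bigg(\frac{2d\kappa}{2d\kappa+(K-2d\kappa)}\bigg)^{|z|}=\delta^{|z|}.
\end{equation}

Next, $\lambda_1^{L,0}(V)\leq\lambda$ for every $L$. Indeed, in the formula \eqref{RR} for $\lambda_1^{L,0}(V)$ drop all edges that do not lie inside $Q_R$. The terms belonging to $Q_R$ then sum to at most $\lambda\sum_{x\in Q_R}g(x)^2$, and $V\leq\lambda$ outside $Q_R$. Thus $\e^{s(\kappa\Delta_L^0+V-\lambda)}$ is a symmetric matrix of norm at most one. By \eqref{FKbox} its entries increase to $p_s$ as $L\to\infty$. Hence $p_s$ is symmetric and $p_s(0,0)\leq1$ for all $s$.

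The strong Markov property at $\tau$ and \eqref{hit} now give
\[
p_s(y,0)=\E_y\big[W_\tau\,p_{s-\tau}(0,0);\tau\leq s\big]\leq\delta^{|y|}.
\]
By symmetry, $\E_0W_s=\sum_yp_s(0,y)\leq S$ for all $s\geq 0$. Applying the strong Markov property and \eqref{hit} once more, we get $\E_z[W_s;\tau\leq s]\leq S\,\E_z[W_\tau;\tau\leq s]\leq S\delta^{|z|}$.
\end{proof}

We turn to an arbitrary potential. Let $B_n:=\{x\in\Z^d\colon|x|\leq n\}$ and
\[
\Lambda_x:=\min\big\{\lambda_1^{R,{\rm f}}(\xi(x+\cdot)),\,\xi(x)\big\},\qquad
m_n:=\max_{x,y\in B_n,\ x\neq y}\min\{\xi(x),\xi(y)\}.
\]
Thus $m_n$ is the second highest value of $\xi$ in $B_n$, and $m_0=-\infty$. The numbers
\begin{equation}\label{Y}
Y_n:=\max\Big\{0,\ \max_{x\in B_n}\Lambda_x,\ m_n+2K\Big\},\qquad n\geq0,
\end{equation}
form a non-decreasing sequence.

\begin{proposition}\label{upper}
Let $\eta\in(0,1)$ and take $\delta:=\eta^2/(3d)$. Then
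\[
u(s,0)\leq(1-\eta)^{-2}\,\sup_{n\geq0}\eta^n\e^{sY_n},\qquad s\geq0.
\]
\end{proposition}

\begin{proof}
Call a path $(X_r)_{r\leq s}$ \emph{dominated by $x$} if it visits $x$ and every other site $y$ that it visits has $\xi(y)\leq\xi(x)-K$. Along such a path $\xi$ agrees with $V(\cdot-x)$, where
\[
V(0):=\xi(x),\qquad V(y):=\min\{\xi(x+y),\,\xi(x)-K\},\quad y\neq0.
\]
Monotonicity and \eqref{trivial} give $\lambda_1^{R,{\rm f}}(V)\leq\Lambda_x$. By Lemma~\ref{peak} with $z=-x$, the paths dominated by $x$ contribute at most $S\delta^{|x|}\e^{s\Lambda_x}$ to $u(s,0)$ in \eqref{FK}.

Now consider a path from the origin that is dominated by no site, and let $n$ be its number of jumps. Then $n\geq1$, the path stays in $B_n$, and the two highest sites that it visits differ in height by less than $K$. So $\xi\leq m_n+K$ along the path. The probability of exactly $n$ jumps is at most
\[
\frac{(2d\kappa s)^n}{n!}=\delta^n\frac{(Ks)^n}{n!}\leq\delta^n\e^{Ks}.
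\]
Adding the two kinds of paths, we obtain
\[
u(s,0)\leq S\sum_{x\in\Z^d}\delta^{|x|}\e^{s\Lambda_x}+\sum_{n\geq1}\delta^n\e^{s(m_n+2K)}.
\]
At most $(2d)^n$ sites have $|x|=n$, so $1\leq S\leq(1-\eta)^{-1}$. Since $(2d)^n+1\leq(3d)^n$ for $n\geq1$, it follows that $u(s,0)\leq(1-\eta)^{-1}\sum_{n\geq0}\eta^{2n}\e^{sY_n}$. Taking the supremum of $\eta^n\e^{sY_n}$ out of the sum proves the claim.
\end{proof}

\section{Time correlations}\label{sec-time}

It remains to average the bounds of Section~\ref{sec-pointwise}. We work under the assumptions of Theorem~\ref{main}, write $t_i$ for $t_i(t)$, and abbreviate
\[
\Pi_t:=\prod_{i=1}^pf_i\big(u(t_i,0)\big),\qquad G_t(h):=\prod_{i=1}^pf_i\big(\e^{t_ih}\big),\qquad
q^*(h):=\bP\Big(\lambda_1^{R,*}(\xi)>h\,\Big|\,\widehat\xi_R\leq h-c\Big).
\]
Then $I^*(t)=\int_c^\infty G_t'(h)q^*(h)\dd h$. Since $\xi(0)$ is independent of $\widehat\xi_R$, \eqref{trivial} gives
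\begin{equation}\label{q}
q^*(h)\geq\bar F(h+2d\kappa).
\end{equation}
It also gives $q^*(h)\leq\bar F(h)$ for large $h$. As $H$ is finite and the $f_i$ grow at most polynomially, $I^*(t)$ is finite.

Regular variation enters through the following two estimates.

\begin{lemma}\label{regular}
\begin{enumerate}
\item There is $b>0$ such that $f_i(y)\leq(2y/z)^bf_i(z)$ for all $i$ and all $1\leq y\leq z$.
\item $\theta(\rho):=\prod_{i=1}^p\sup_{z\geq1}f_i(\rho z)/f_i(z)$ tends to $1$ as $\rho\downarrow1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) On $[1,\infty)$ the ratio $f_i(2z)/f_i(z)$ is continuous, exceeds one, and has a limit greater than one. So it is at least $2^b$ for some $b>0$ and all $i$. With $k:=\lfloor\log_2(z/y)\rfloor$ we get $f_i(z)\geq f_i(2^ky)\geq2^{kb}f_i(y)\geq(z/(2y))^bf_i(y)$.

ii) Given $\varepsilon>0$, regular variation provides $\rho_0>1$ and $z_0$ with $f_i(\rho_0z)\leq(1+\varepsilon)f_i(z)$ for $z\geq z_0$. By monotonicity the same holds for all $\rho\in[1,\rho_0]$. On $[1,z_0]$ the ratio $f_i(\rho z)/f_i(z)$ tends to one uniformly, by continuity.
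\end{proof}

The next lemma says that bounded values of $h$ are negligible, and that each $Y_n$ costs at most a polynomial factor in $n$.

\begin{lemma}\label{tails}
As $t\to\infty$,
\begin{enumerate}
\item $G_t(h_0)=o\big(I^*(t)\big)$ for every $h_0\geq c$ and $*\in\{0,{\rm f}\}$;
\item $\langle G_t(Y_n)\rangle\leq(1+o(1))\,|B_n|^2\,I^{\rm f}(t)$ uniformly in $n\geq0$, for every fixed $K$ in \eqref{Y}.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Apply Lemma~\ref{regular} i) to the factor with the largest time, and monotonicity to the others. This gives $G_t(h_0+1)/G_t(h_0)\geq(\e^{\max_it_i}/2)^b\to\infty$. On the other hand, by \eqref{q},
\[
I^*(t)\geq\big[G_t(h_0+1)-G_t(h_0)\big]\,\bar F(h_0+1+2d\kappa).
\]

ii) If $\Lambda_0>h$, then both $\lambda_1^{R,{\rm f}}(\xi)$ and $\xi(0)$ exceed $h$. Distinguishing whether or not $\widehat\xi_R\leq h-c$, we find $\bP(\Lambda_0>h)\leq q^{\rm f}(h)+|Q_R|\bar F(h-c)^2$. A union bound over the sites and the pairs of sites in $B_n$ then yields, for $h\geq c$,
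\[
\bP(Y_n>h)\leq|B_n|^2\Big[q^{\rm f}(h)+|Q_R|\bar F(h-c)^2+\bar F(h-2K)^2\Big].
\]
By Assumption (F+) and \eqref{q}, the last two terms in the bracket are $o(q^{\rm f}(h))$. So for every $\varepsilon>0$ there is $h_0\geq c$, independent of $n$ and $t$, such that
\[
\langle G_t(Y_n)\rangle\leq G_t(h_0)+\int_{h_0}^\infty G_t'(h)\,\bP(Y_n>h)\dd h\leq G_t(h_0)+(1+\varepsilon)|B_n|^2I^{\rm f}(t).
\]
Now use i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Lower bound.} On the event $\{\lambda_1^{R,0}(\xi)>h,\ \widehat\xi_R\leq h-c\}$, Lemma~\ref{lower} gives $\Pi_t\geq G_t(h)$. Hence, for every $h_0\geq c$,
\[
\langle\Pi_t\rangle\geq\int_{h_0}^\infty G_t'(h)\,\bP\big(\Pi_t\geq G_t(h)\big)\dd h
\geq\bP\big(\widehat\xi_R\leq h_0-c\big)\,\big[I^0(t)-G_t(h_0)\big].
\]
Choose $h_0$ so large that the last probability exceeds $\underline C$, and apply Lemma~\ref{tails} i).

\medskip\noindent
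\emph{Upper bound.} Fix $\eta\in(0,1)$, let $\rho:=(1-\eta)^{-2}$, and take $Y_n$ as in Proposition~\ref{upper}. For an integer $N\geq 0$ put
\[
z_i:=\max_{0\leq n\leq N}\eta^n\e^{t_iY_n}\geq1,
\]
and let $n_i$ be an index at which this maximum is attained. Let $n=n_j$ be the largest of $n_1,\dots,n_p$. Since the sequence \eqref{Y} is non-decreasing, $z_i\leq\e^{t_iY_n}$ for all $i$. If $n=0$, this gives $\prod_if_i(z_i)\leq G_t(Y_0)$. If $n\geq1$, we use Lemma~\ref{regular} i) for $z_j=\eta^n\e^{t_jY_n}$ and get $\prod_if_i(z_i)\leq(2\eta^n)^bG_t(Y_n)$. In either case,
\[
\prod_{i=1}^pf_i(\rho z_i)\leq\theta(\rho)\bigg[G_t(Y_0)+\sum_{n\geq1}(2\eta^n)^b\,G_t(Y_n)\bigg].
\]
Letting $N\to\infty$, we see from Proposition~\ref{upper} that the right hand side also bounds $\Pi_t$. Taking expectations and using Lemma~\ref{tails} ii), we arrive at
\[
\limsup_{t\to\infty}\frac{\langle\Pi_t\rangle}{I^{\rm f}(t)}\leq\theta\big((1-\eta)^{-2}\big)\bigg[1+2^b\sum_{n\geq1}\eta^{bn}|B_n|^2\bigg].
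\]
By Lemma~\ref{regular} ii) and $|B_n|\leq(2n+1)^d$, the right hand side tends to one as $\eta\downarrow0$. In particular, it is smaller than $\overline C$ for small $\eta$.
\end{proof}

\begin{remark}
Assumption (F+) i) is used only once, in Lemma~\ref{tails} ii). The lower bound in Theorem~\ref{main} holds without it.
\end{remark}

\end{document}
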